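\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}[section]
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords*}{Keywords}

\begin{document}

\title{A short proof of tight bounds for sets of permutations with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(n)$ be the largest number of $n$-permutations that do not realize all $(k+1)!$ orders on
any $k+1$ positions. Cibulka and Kyn\v{c}l proved that $r_3(n)=2^{\Theta(n\log\alpha(n))}$,
$r_{2t+2}(n)=2^{\Theta(n\alpha(n)^t)}$ and $r_{2t+3}(n)=2^{O(n\alpha(n)^t\log\alpha(n))}$ for
$t\ge1$, where $\alpha$ is the inverse Ackermann function. We give short proofs of their upper and
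lower bounds.

The upper bounds are proved from first principles and are sharper than the original ones. They give
$r_3(n)=\alpha(n)^{(1+o(1))n}$ and $r_{2t+2}(n)=2^{(1+o(1))n\alpha(n)^t/t!}$.
\end{abstract}

\begin{keywords*}
\rm
set of permutations, VC-dimension, interval chain, Davenport--Schinzel sequence
\end{keywords*}

\section{Introduction}

A permutation $\pi$ of $[n]=\{1,\dots,n\}$ orders every set $I\subseteq[n]$ of positions according
to the values $\pi(i)$. A set $\mathcal P$ of permutations \emph{shatters} $I$ if its members
produce all $|I|!$ orders, and its \emph{VC-dimension} is the maximum size of a shattered set. We
write $r_k(n)$ for the maximum size of a set of permutations of $[n]$ with VC-dimension at most $k$.
For $n\ge k$ one may equally require dimension exactly $k$: if adding a single permutation makes
some $k+1$ positions shattered, then any $k$ of them were shattered before.

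This notion is due to Raz~\cite{Raz}, who proved $r_2(n)\le 2^{O(n)}$ and asked whether the same is
true for larger $k$. A positive answer would have extended the Stanley--Wilf conjecture, now a
theorem~\cite{Klazar,MT}, in which one and the same order is forbidden on all tuples of positions.
Cibulka and Kyn\v{c}l~\cite[Theorems 1.1 and 1.2]{CK} showed that $r_k(n)$ is superexponential for
$k\ge3$, but only barely. We reprove both halves of their result. Section~\ref{sec:ub} gives the
upper bounds in the following stronger form.

\begin{theorem}
\label{thm:ub}
The following upper bounds hold:
\begin{align*}
r_3(n) &\le \bigl(O(\alpha(n)\log^2\alpha(n))\bigr)^n,\\
r_4(n) &\le 2^{n(\alpha(n)+2\log\alpha(n)+O(1))},\\
r_{2t+2}(n) &\le 2^{n((1/t!)\alpha(n)^t+O(\alpha(n)^{t-1}))} &&\text{for $t\ge2$},\\
r_{2t+3}(n) &\le 2^{n((1/t!)\alpha(n)^t\log\alpha(n)+O(\alpha(n)^t))} &&\text{for $t\ge1$}.
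\end{align*}
\end{theorem}

In~\cite{CK} the first two bounds are $\alpha(n)^{(4+o(1))n}$ and
$2^{n(2\alpha(n)+3\log\alpha(n)+O(1))}$, and the last two have $2/t!$ in place of $1/t!$.
Section~\ref{sec:lb} gives the lower bounds in their original form.

\begin{theorem}
\label{thm:lb}
The following lower bounds hold:
\begin{align*}
r_3(n) &\ge (\alpha(n)/2-O(1))^n,\\
r_{2t+3}(n)\ge r_{2t+2}(n) &\ge 2^{n((1/t!)\alpha(n)^t-O(\alpha(n)^{t-1}))} \qquad\text{for $t\ge1$}.
\end{align*}
\end{theorem}

Together, the theorems determine $\log r_k(n)$ up to a factor $1+o(1)$ for $k=3$ and for all even
$k\ge4$.

The proof of the upper bounds in~\cite{CK} develops Raz's method. It superimposes the permutation
matrices and repeatedly lowers the density of the resulting matrix. To remove enough entries, each
step needs a \emph{fat formation}: many columns having many entries in each of $k+1$ common intervals
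of rows. These are obtained from doubled formations, whose analysis uses Nivasch's bounds on
formation-free sequences~\cite{Nivasch} as well as a further system of Ackermann-type recurrences.
Doubled formations were later analyzed sharply by Pettie~\cite{PettieThree}.

We need neither formations nor a density argument. We fix in advance a small family of partitions of
the values into $k+1$ intervals, such that every large set meets all intervals of one of them. Each
position has a list of possible values. For each partition, a small amount of information about
$\pi\in\mathcal P$ excludes one of its intervals at every relevant position. One exclusion may
remove just a single value from a list. But after all of them, no list meets all intervals of any of
the partitions, so all lists are short. This is Lemma~\ref{lem:halving}, the new step of the proof.

Its two ingredients are known, and we prove both in full. The partitions come from the construction
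of Alon, Kaplan, Nivasch, Sharir and Smorodinsky~\cite{AKNSS} for stabbing interval chains; see
Nivasch~\cite{Nivasch} and Geneson~\cite{Geneson} for the relation of that problem to formations.
The exclusions come from a covering lemma of Huang and Ye~\cite{HY}, for which we use the argument
of Alon, Hanneke, Holzman and Moran~\cite{AHHM} as extended by Gao, Ma, Rong and Tran~\cite{GMRT}.

The lower bounds start from the same Davenport--Schinzel sequences of Nivasch~\cite{Nivasch} as
in~\cite{CK}. Their existence is the only theorem we quote without proof. We read the permutations
directly from the sequence, which makes the matrix expansions and row contractions of~\cite{CK}
unnecessary.

For $k=3$, the bases in the two theorems still differ by a factor of order $\log^2\alpha(n)$.

\begin{problem}
Is $r_3(n)^{1/n}=\Theta(\alpha(n))$?
\end{problem}

The Ackermann hierarchy is given by $A_1(j)=2j$ and, for $d\ge2$, by $A_d(1)=2$ and
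$A_d(j+1)=A_{d-1}(A_d(j))$. We put $\alpha(n)=\min\{d: A_d(3)\ge n\}$, which is the function used
in~\cite{CK,Nivasch}. Logarithms are binary, implicit constants depend only on $k$, and $n$ is
assumed to be large.

\section{Upper bounds}
\label{sec:ub}

Throughout this section $k\ge2$ is fixed.

\subsection{Partitions into intervals}

An \emph{$(\ell+1)$-partition} of $[m]$ divides it into $\ell+1$ nonempty intervals by $\ell$
\emph{cuts} placed between consecutive integers. It \emph{splits} a set $Y\subseteq[m]$ if each of
the intervals meets $Y$.

We follow the construction of~\cite{AKNSS}, organizing the induction by powers of an Ackermann-type
function as in Pettie~\cite{PettieSharp}. For $d,j\ge1$ let
\[
a(0,j)=a(d,1)=2,\qquad a(d,j+1)=a(d,j)\cdot a(d-1,a(d,j)).
\]
All these numbers are powers of two. Since $a(1,j)=2^j\ge 2j$ and $a(d,j+1)\ge a(d-1,a(d,j))$,
induction gives $a(d,j)\ge A_d(j)$ for $d,j\ge1$. In particular, $a(\alpha(n),3)\ge n$.

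Put $E_1(d)=1$ and $E_2(d)=2$ for all $d\ge0$, and for $3\le\ell\le k$ put
\begin{equation}
\label{eq:E}
E_\ell(0)=2^k,\qquad E_\ell(d)=2E_{\ell-1}(d)+E_{\ell-2}(d)E_\ell(d-1).
\end{equation}

\begin{lemma}
\label{lem:split}
Let $1\le\ell\le k$, $d\ge0$ and $j\ge1$, and let $m\le a(d,j)^k$ be a power of two. There is a
family of at most $j^\ell m$ $(\ell+1)$-partitions of $[m]$ such that every subset of $[m]$ with
more than $E_\ell(d)$ elements is split by one of them.
\end{lemma}

\begin{proof}
For $\ell=1$ take all $2$-partitions, and for $\ell=2$ take all $3$-partitions whose middle interval
is a single point. Let $\ell\ge3$. If $d=0$ or $j=1$, then $m\le2^k\le E_\ell(d)$ and the empty
family will do.

We use lexicographic induction on $(d,j)$, for all $\ell$ at once. To prove the case $(d,j+1)$ with
$d,j\ge1$, put $w=a(d,j)$. We may assume $m>w^k$, since otherwise the case $(d,j)$ applies. Divide
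$[m]$ into intervals of length $w^k$, called \emph{layers}. Their number $m/w^k$ is a power of two
not exceeding $a(d-1,w)^k$. Take the following sets of cuts, omitting those with a cut at an end
of~$[m]$:
\begin{enumerate}
\item[(a)] in each layer, the members of the family for $(\ell,d,j)$;
\item[(b)] in each layer, the members of the family for $(\ell-1,d,j)$, once with an extra cut at
the left end of the layer and once with an extra cut at its right end;
\item[(c)] in each layer, the members of the family for $(\ell-2,d,j)$, with extra cuts at both ends
of the layer;
\item[(d)] the members of the family for $(\ell,d-1,w)$, with the layers treated as points.
\end{enumerate}
Item (d) contributes at most $w^\ell m/w^k\le m$ partitions, so the total is at most
\[
(j^\ell+2j^{\ell-1}+j^{\ell-2}+1)m=\bigl(j^{\ell-2}(j+1)^2+1\bigr)m\le(j+1)^\ell m.
\]

Suppose that none of them splits $Y$. If $Y$ lies in one layer, then $|Y|\le E_\ell(d)$ by (a).
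Otherwise, the first and the last layer meeting $Y$ contain at most $E_{\ell-1}(d)$ of its elements
each by (b), and any other layer contains at most $E_{\ell-2}(d)$ by (c). By (d), at most
$E_\ell(d-1)$ layers meet $Y$. Hence $|Y|\le E_\ell(d)$ by~\eqref{eq:E}.
\end{proof}

From now on, let $E=E_k(\alpha(n))$, and let $\bar n$ be the power of two with $n\le\bar n<2n$.

\begin{corollary}
\label{cor:split}
For every power of two $q\le\bar n$ there is a family $\mathcal T_q$ of $O(n/q)$ $(k+1)$-partitions
of $[\bar n]$ such that every subset of $[\bar n]$ with more than $qE$ elements is split by one of
them.
\end{corollary}

\begin{proof}
Divide $[\bar n]$ into intervals of length $q$. A set with more than $qE$ elements meets more than
$E$ of them. Treat these intervals as points and apply Lemma~\ref{lem:split} with $\ell=k$,
$d=\alpha(n)$, $j=3$ and $m=\bar n/q$.
\end{proof}

\begin{observation}
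\label{obs:growth}
For $3\le\ell\le k$ and $d\to\infty$,
\[
\log E_\ell(d)=
\begin{cases}
d^t/t!+O(d^{t-1}) & \text{if $\ell=2t+2$},\\
(d^t\log d)/t!+O(d^t) & \text{if $\ell=2t+3$}.
\end{cases}
\]
\end{observation}

\begin{proof}
We have $E_3(d)=4d+2^k$. For $\ell\ge4$ let $Q(d)=\prod_{i=1}^dE_{\ell-2}(i)$. Then $\log Q(d)$
satisfies the estimate claimed for $\log E_\ell(d)$: for $\ell=4$ it equals $d$, and for $\ell>4$ we
sum the estimates for $\ell-2$. Dividing~\eqref{eq:E} by $Q(d)$ and telescoping gives
\[
\frac{E_\ell(d)}{Q(d)}=2^k+2\sum_{i=1}^d\frac{E_{\ell-1}(i)}{Q(i)}.
\]
By induction $E_{\ell-1}(i)=Q(i)^{o(1)}$, and $Q(i)\ge2^i$. So the sum is bounded and
$E_\ell(d)=\Theta(Q(d))$.
\end{proof}

\subsection{Sets of words}

Let $G\subseteq[k+1]^b$ be a set of words. A set $I\subseteq[b]$ of coordinates is \emph{full} in
$G$ if every word in $[k+1]^I$ is the restriction of a word of $G$. A \emph{net} for $G$ is a set
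$W\subseteq[k+1]^b$ such that for every $g\in G$, some word of $W$ differs from $g$ in all
coordinates.

\begin{lemma}[\cite{HY}; see also \cite{AHHM,GMRT}]
\label{lem:net}
If no $k+1$ coordinates form a full set in $G\subseteq[k+1]^b$, then $G$ has a net of size at most
$2^{O(\log^2(b+1))}$.
\end{lemma}

\begin{proof}
Let $\sigma(G)$ be the number of full sets. The hypothesis gives $\sigma(G)\le(b+1)^k$. It is
therefore enough to show, by induction on $b$, that if $h\ge0$ is an integer and
$\sigma(G)<(1+1/k)^h$, then $G$ has a net of size at most $(b+1)^h$.

This is trivial if $G=\emptyset$ or $b=0$. Otherwise the empty set is full, so $h\ge1$. For
$x\in[k+1]$ let $G_x=\{g\in[k+1]^{b-1}: gx\in G\}$, and let $G'=\bigcup_xG_x$. Clearly
$\sigma(G')\le\sigma(G)$. A set $I$ that is full in some $G_x$ is full in $G$. If it is full in all
$k+1$ of them, then $I\cup\{b\}$ is full in $G$ as well. Hence $\sum_x\sigma(G_x)\le k\sigma(G)$,
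and some letter $x$ satisfies
\[
\sigma(G_x)\le\frac{k}{k+1}\,\sigma(G)<(1+1/k)^{h-1}.
\]
Take the nets for $G'$ and $G_x$ given by induction. Append $x$ to the words of the first, and a
fixed letter other than $x$ to the words of the second. The former serve the words of $G$ that do
not end in $x$, and the latter serve those that do. This net has size at most
$b^h+b^{h-1}\le(b+1)^h$.
\end{proof}

\subsection{Sets of permutations with bounded VC-dimension}

Fix a set $\mathcal P$ of permutations of $[n]$ with VC-dimension at most $k$, and identify each
$\pi$ with the vector $(\pi(1),\dots,\pi(n))$. A \emph{box} is a product
$X=X_1\times\dots\times X_n$ of subsets of $[n]$. Its \emph{width} is $\max_i|X_i|$.

\begin{lemma}
\label{lem:halving}
Let $q\le\bar n$ be a power of two and let $L=qE$. If $X$ is a box of width at most $2L$, then
$\mathcal P\cap X$ can be covered by $2^{O((n/q)\log^2L)}$ boxes of width at most $L$.
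\end{lemma}

\begin{proof}
For each position $i$, the members of $\mathcal T_q$ that split $X_i$ induce at most $(2L)^k$
different partitions of $X_i$. For each induced partition choose one member of $\mathcal T_q$ that
induces it, and \emph{assign} $i$ to all the chosen members.

For each $\tau\in\mathcal T_q$, divide the positions assigned to $\tau$ into \emph{groups} of size
$(2L)^{k+1}$ and at most one smaller group. The total number of groups is at most
\[
|\mathcal T_q|+\frac{n(2L)^k}{(2L)^{k+1}}=O(n/q).
\]

Consider a group $I$ belonging to $\tau$. Number the intervals of $\tau$ from left to right, and let
$\tau(y)\in[k+1]$ be the number of the interval containing $y$. The set of words
\[
\{(\tau(\pi(i)))_{i\in I}:\pi\in\mathcal P\}
\]
has no full set of size $k+1$. Indeed, $\mathcal P$ would realize every bijection between such a set
of positions and the intervals of $\tau$, and so would shatter it. By Lemma~\ref{lem:net}, this set
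of words has a net $W_{\tau,I}$ of size at most $2^{O(\log^2L)}$.

Now choose one word $u\in W_{\tau,I}$ for every pair $(\tau,I)$, and for each $i\in I$ delete from
$X_i$ the interval of $\tau$ with number $u_i$. After all these deletions we are left with a box
$X'$. There are at most $2^{O((n/q)\log^2L)}$ ways to make the choices. The resulting boxes cover
$\mathcal P\cap X$, since for a given $\pi$ we can choose every word so that $u_i\ne\tau(\pi(i))$
for all $i\in I$.

Suppose that one of these boxes has $|X'_i|>L$ for some $i$. Then a member of $\mathcal T_q$ splits
$X'_i$, and hence $X_i$. The position $i$ was assigned to some $\tau$ inducing the same partition of
$X_i$, and this $\tau$ also splits $X'_i$. This is impossible, because one of the intervals of
$\tau$ was deleted from $X_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $q_0$ be the least power of two with $q_0\ge\log^2E$. Start with the box $[n]^n$, whose width is
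at most $\bar nE$. For $q=\bar n/2,\bar n/4,\dots,q_0$ in turn, apply Lemma~\ref{lem:halving} to all
current boxes. (If $\bar n\le q_0$, do nothing.) We obtain a cover of $\mathcal P$ by boxes of width
at most $q_0E$, and the logarithm of their number is at most
\[
O\Bigl(\sum_{i\ge0}\frac{n}{2^iq_0}\bigl(i+\log(q_0E)\bigr)^2\Bigr)
=O\Bigl(\frac{n\log^2(q_0E)}{q_0}\Bigr)=O(n).
\]
Each box has at most $(q_0E)^n$ elements. Therefore
\begin{equation}
\label{eq:main}
r_k(n)\le\bigl(O(E\log^2E)\bigr)^n,\qquad\text{where }E=E_k(\alpha(n)).
\end{equation}
All four bounds now follow from Observation~\ref{obs:growth}.
\end{proof}

\begin{remark*}
\rm
For $k=2$ we have $E=2$, so~\eqref{eq:main} also gives Raz's theorem.
\end{remark*}

\section{Lower bounds}
\label{sec:lb}

\subsection{Sequences without long alternations}

An \emph{alternation} in a sequence is a subsequence $xyxy\dots$ with $x\ne y$, not necessarily
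contiguous. A \emph{block} is a contiguous part of a sequence in which no symbol is repeated. Put
$\mu_3(d)=2d+1$, and $\mu_{2t+2}(d)=2^{\binom dt}$ for $t\ge1$.

\begin{theorem}[{Nivasch~\cite[Sections 6 and 7]{Nivasch}}]
\label{thm:nivasch}
Let $k=3$ or let $k\ge4$ be even. For every sufficiently large $d$ there is a sequence on $N\ge1$
symbols, where $\alpha(N)\le d+3$, that has no alternation of length $k+2$, contains each symbol
exactly $\mu_k(d)$ times, and is a concatenation of at most $N/2$ blocks.
\end{theorem}

In Nivasch's notation these are the sequences $Z_d(8d+4)$ and $S^k_d(2\mu_k(d))$, whose blocks have
average length at least $2\mu_k(d)$. The estimates come from Lemma~6.2 and Equations (47), (50) and
(51) of~\cite{Nivasch}. The choice of parameters is that of~\cite[Section 3.1]{CK}.

The next lemma is a version for sequences of the greedy induction in~\cite[Section 3.2]{CK}.

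\begin{lemma}
\label{lem:alt}
If a sequence contains every ordering of a set $C$ of $s\ge2$ symbols as a subsequence, then it
contains an alternation of length $s+1$ on two symbols of $C$.
\end{lemma}

\begin{proof}
A sequence containing both $xy$ and $yx$ contains $xyx$ or $yxy$, which settles $s=2$. For $s>2$,
take the shortest prefix containing all symbols of $C$. It ends with the first occurrence of some
$z\in C$. Since all orderings of $C$ that begin with $z$ are present, the rest of the sequence
contains every ordering of $C\setminus\{z\}$. By induction, the rest contains an alternation of
length $s$ on two symbols of $C$. Both symbols occur in the prefix, so the alternation can be
extended to the left.
\end{proof}

\subsection{Sets of permutations}

The counting below is that of~\cite[Section 3.3]{CK}, carried out in the sequence itself.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
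Since $r_k(n)$ is nondecreasing in $k$, we may assume that $k=3$ or that $k\ge4$ is even. Apply
Theorem~\ref{thm:nivasch} with $d=\alpha(n)-4$, so that $N<n$, and put $\rho=\mu_k(d)$. Concatenate
$\lceil n/N\rceil$ copies of the sequence on disjoint alphabets, and discard all but $n$ symbols.
Symbols from different copies form no alternation of length $3$, and $\lceil n/N\rceil N/2\le n$. We
thus obtain a sequence $S$ on $[n]$ that has no alternation of length $k+2$, contains each symbol
$\rho$ times, and consists of $n$ blocks, some possibly empty.

Select one occurrence of each symbol, in one of $\rho^n$ ways. Let $\pi(i)$ be the rank of the
selected occurrence of $i$ among all selected occurrences, and let $\mathcal P$ be the set of
permutations $\pi$ obtained in this way. If $\mathcal P$ shattered $k+1$ positions, then $S$ would
contain every ordering of the corresponding symbols, contrary to Lemma~\ref{lem:alt}. So
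$\mathcal P$ has VC-dimension at most $k$.

The permutation $\pi$, together with the number of selected occurrences in each block, determines
the block in which each symbol was selected. Hence it determines the selection. There are at most
$\binom{2n-1}{n}\le4^n$ possibilities for these numbers, and so
\[
r_k(n)\ge|\mathcal P|\ge(\rho/4)^n.
\]
Finally, $\rho=2\alpha(n)-7$ for $k=3$, and
$\log\rho=\binom{\alpha(n)-4}{t}=\alpha(n)^t/t!-O(\alpha(n)^{t-1})$ for $k=2t+2$.
\end{proof}

\begin{remark*}
\rm
The same tools recover~\cite[Theorem 1.3]{CK}. It concerns $p_k(n)$, the largest number of ones in
an $n\times n$ $(0,1)$-matrix in which no $k+1$ columns contain all $(k+1)$-permutation matrices. By
Lemma~\ref{lem:alt}, the incidence matrix of the blocks and symbols of $S$ shows that
$p_k(n)\ge\rho n$. Conversely, regard the columns of such a matrix as sets of rows. Each member of
$\mathcal T_1$ splits at most $k$ columns. A column with $v$ ones contains $\lfloor v/(E+1)\rfloor$
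disjoint runs of $E+1$ successive ones, and no partition splits two of these runs, so the column is
split by at least that many members. Hence $p_k(n)\le(E+1)(n+k|\mathcal T_1|)=O(nE)$.
\end{remark*}

\end{document}
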